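# A short proof of the existence of static Vlasov shells around a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabiri proved that static, spherically symmetric shells of collisionless matter with a prescribed profile $\Phi(E,\ell)$ bifurcate from the Schwarzschild spacetime. We give a short, elementary proof. In suitable variables the problem is a planar ODE, and one integration gives a two-sided bound on its solution. The lower bound confines the matter. The upper bound gives both global existence and closeness to Schwarzschild. The same argument produces shells of arbitrary amplitude, supported on any compact set of non-circular bound orbits.

## 1. Introduction

Fix $M>0$. We seek solutions of the Einstein–Vlasov system on $\mathbb R\times(2M,\infty)\times S^2$ with metric
$$g=-e^{2\mu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),$$
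describing a shell of matter around a black hole of mass $M$. We write $E$ for the energy of a particle and $\ell$ for its squared angular momentum.

### Known results

Rein [R, Theorem 5.1] constructed such shells for profiles $\varphi(E)(\ell-\ell_0)_+^l$ with $\ell_0>16M^2$. His global existence proof differentiates the pressure to obtain the Tolman–Oppenheimer–Volkoff (TOV) equation, and then applies Gronwall's inequality to an auxiliary quantity.

Jabiri [J, Theorems 1 and 2] treated general small $C^2$ profiles $\Phi(E,\ell;\delta)$ supported in a rectangle of bound orbits. Her ansatz is cut off at the pericentre of the *unknown* metric. She therefore proves that the turning points are Fréchet differentiable functions of the metric and applies the implicit function theorem in a Banach space. She extended this approach to Kerr in [J2].

Günther, Rein and Straub [GRS, §2.2] gave the simplest related construction that I know. They use a fixed radial cut-off and the techniques of [R] and [RR]. They analyse the effective potential separately, in the limit of small amplitude. Their profiles have Rein's product form, so their result does not contain Jabiri's.

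### What is new

We prove Jabiri's theorem in full (Corollary 2) from the single estimate
$$1\le e^{2(\lambda+\mu)}\le (re^{2\mu})'\le \exp\big(C\|\Phi\|_\infty\big). \tag{1}$$
Its proof takes a few lines and uses only that the density and pressure are nonnegative, bounded and compactly supported.

Estimate (1) replaces the function-space argument of [J, §§4.3–4.6]. Compared with the route of [R, GRS], it replaces the TOV–Gronwall argument, and it needs no separate proof of convergence to Schwarzschild. Vieta's formulas replace the classification of Schwarzschild geodesics.

The result is also stronger than Jabiri's. The support of $\Phi$ need not lie in a rectangle, and smallness is needed only to count turning points or to prescribe the normalisation of time at infinity.

Two ideas are borrowed. Integrating outwards and comparing $\mu$ with its Schwarzschild value comes from [R, §5]. A cut-off independent of the unknown metric is used in [GRS]; ours sits at the Schwarzschild pericentre of each orbit. No theorem from these papers is used. We need only basic ODE theory [H] and the standard identities recalled next.

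## 2. Setting and main theorem

### The equations

Parametrise the unit mass shell by the orthonormal momentum $w=(e^\lambda v^r,rv^\theta,r\sin\theta\,v^\phi)\in\mathbb R^3$, and put $\langle w\rangle=\sqrt{1+|w|^2}$. The quantities
$$E=e^\mu\langle w\rangle,\qquad \ell=r^2(w_2^2+w_3^2)$$
are constant along geodesics. At every point of the mass shell,
$$E^2\ge V_\ell(r):=e^{2\mu(r)}\Big(1+\frac{\ell}{r^2}\Big). \tag{2}$$

The Vlasov equation says that the distribution function $f\geq 0$ is constant along the geodesic flow. If $f$ is a function of $(r,E,\ell)$, then by symmetry its energy–momentum tensor in the orthonormal frame is $T=\operatorname{diag}(\rho,p,q,q)$, where
$$\rho=\int_{\mathbb R^3} f\,\langle w\rangle\,dw,\qquad p=\int_{\mathbb R^3} f\,\frac{w_1^2}{\langle w\rangle}\,dw. \tag{3}$$
The Einstein tensor $G$ has the same diagonal form. The $tt$ and $rr$ components of $G=8\pi T$ are
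$$e^{-2\lambda}(2r\lambda'-1)+1=8\pi r^2\rho,\qquad e^{-2\lambda}(2r\mu'+1)-1=8\pi r^2p. \tag{4}$$

As usual, it suffices to solve (4) and the Vlasov equation. Indeed, $G$ is divergence free for a $C^3$ metric. So is $T$, if $f$ is a $C^1$ solution of the Vlasov equation with locally bounded momentum support [E]. By (4), $G-8\pi T=\operatorname{diag}(0,0,d,d)$. The radial component of its divergence is $-2d/r$, so $d=0$.

### Bound orbits

For the Schwarzschild metric, $r^3(V_\ell-E^2)$ is the cubic
$$P(r)=(r-2M)(r^2+\ell)-E^2r^3=(1-E^2)r^3-2Mr^2+\ell r-2M\ell .$$
Let $\mathcal A$ be the set of $(E,\ell)\in(0,1)\times(0,\infty)$ for which $P$ has three distinct real roots $s_0<s_1<s_2$. These are the parameters of the non-circular bound orbits.

The roots are simple, so $\mathcal A$ is open and the $s_i$ are smooth on it. They are positive because $P<0$ for $r\le0$. Vieta's formulas give
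$$\frac1{s_0}+\frac1{s_1}+\frac1{s_2}=\frac1{2M},\qquad s_0+s_1+s_2=\frac{2M}{1-E^2}.$$
Hence $s_0>2M$, $s_1>4M$ and $s_2<2M/(1-E^2)$.

Fix a nonempty compact set $K\subset\mathcal A$ and put
$$R_{\min}=\min_K s_1,\qquad R_{\max}=\max_K s_2,\qquad c=\max_K\frac{2M}{1-E^2},$$
so that $4M<R_{\min}<R_{\max}<c$. Fix $\eta$ with
$$0<\eta<\min_K\big(s_1-\max\{s_0,4M\}\big).$$
Let $\chi:\mathbb R\to[0,1]$ be any smooth function equal to $0$ on $(-\infty,-\eta]$ and to $1$ on $[0,\infty)$.

**Theorem 1.** *Let $2\le k\le\infty$, and let $\Phi\in C^k(\mathbb R^2)$ be nonnegative and supported in $K$. There are $\lambda,\mu\in C^{k+1}((2M,\infty))$ such that $g$ and the $C^k$ function*
$$f=\Phi(E,\ell)\,\chi\big(r-s_1(E,\ell)\big) \tag{5}$$
*solve the Einstein–Vlasov system, with the following properties.*

**(a)** *Estimate (1) holds with $C=240\pi c^2$.*

**(b)** *The function $f$ vanishes unless $R_{\min}<r<R_{\max}$. There are constants $M'\ge M$ and $A_\infty\ge1$ such that*
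$$e^{2\mu}=e^{-2\lambda}=1-\frac{2M}r\quad(r\le R_{\min}),\qquad \frac{e^{2\mu}}{A_\infty}=e^{-2\lambda}=1-\frac{2M'}r\quad(r\ge R_{\max}).$$

**(c)** *If $\Phi\equiv0$, then $g$ is the Schwarzschild metric of mass $M$. Otherwise $f\not\equiv0$ and $M'>M$.*

**(d)** *There is $\varepsilon=\varepsilon(M,K)>0$ such that the following holds if $\|\Phi\|_\infty\le\varepsilon$. For every $(E,\ell)\in K$, the equation $V_\ell(r)=E^2$ has exactly three roots in $(2M,\infty)$. They are simple and satisfy*
$$r_0\le s_0<s_1\le r_1<r_2\le s_2 .$$
*In particular $r_0+\eta<r_1$. Moreover, $f=\Phi(E,\ell)\,\chi(r-r_1(E,\ell))$.*

## 3. Proof of Theorem 1

### Step 1. A planar ODE

Take as unknowns
$$y=re^{2\mu},\qquad A=e^{2(\lambda+\mu)}.$$
Then $e^{-2\lambda}=y/(rA)$. The second equation in (4), and the sum of the two, become
$$y'=A\,(1+8\pi r^2p),\qquad A'=\frac{8\pi r^2}{y}\,(\rho+p)\,A^2. \tag{6}$$
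Thus positive solutions of (6) correspond exactly to solutions of (4).

The right side of (5), extended by zero for $(E,\ell)\notin\mathcal A$, is a $C^k$ function of $(r,E,\ell)$. Insert it into (3), with $E=\sqrt{y/r}\,\langle w\rangle$. This defines $\rho$ and $p$ as functions of $(r,y)\in(0,\infty)^2$, with $0\le p\le\rho$. The integrands are $C^k$ and vanish for $\langle w\rangle^2\ge r/y$, so $\rho$ and $p$ are $C^k$.

By the choice of $\eta$, both vanish for $r\le4M$. Hence $y=r-2M$, $A=1$ solves (6) on $(2M,4M]$. Continue it to a maximal solution with $y>0$ on an interval $(2M,R)$. This solution is $C^{k+1}$.

### Step 2. The estimate

By (6), $A'\ge0$. Therefore
$$y'\ge A\ge1,\qquad y\ge r-2M. \tag{7}$$

Consider any $(r,y)$ with $r\ge4M$ and $y\ge r-2M$. Wherever the integrands in (3) are nonzero, we have $(E,\ell)\in K$, and so
$$\frac12\le1-\frac{2M}r\le\frac yr\le\frac yr\langle w\rangle^2=E^2\le1-\frac{2M}c .$$
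This forces $y<r\le c$, $r/y\le2$ and $|w|<1$. In particular, the supremum $N$ of $\rho$ over all such $(r,y)$ satisfies
$$N\le\sqrt2\cdot\tfrac{4\pi}3\,\|\Phi\|_\infty\le6\|\Phi\|_\infty .$$

Now use $A\le y'$ in the second equation of (6):
$$(\log A)'=\frac{8\pi r^2}{y}(\rho+p)\,A\le32\pi cN\,\mathbf 1_{\{y<c\}}\,y'.$$
Integrating, with $y$ as the variable on the right, gives $\log A\le32\pi c^2N$. The first equation of (6) gives $y'\le A(1+8\pi c^2N)$. Hence
$$1\le A\le y'\le\exp(40\pi c^2N). \tag{8}$$
If $R$ were finite, $(y,A)$ would stay in a compact subset of $(0,\infty)^2$ on $[4M,R)$, contradicting maximality. So $R=\infty$, and (a) holds.

### Step 3. The Vlasov equation

By (2) and (7), every point of the mass shell satisfies $E^2\ge(1-2M/r)(1+\ell/r^2)$, that is, $P(r)\le0$. If $(E,\ell)\in K$, this means
$$r\le s_0\qquad\text{or}\qquad s_1\le r\le s_2. \tag{9}$$
The factor $\chi(r-s_1)$ equals $0$ in the first case and $1$ in the second. In both cases $\chi'(r-s_1)=0$. Since $E$ and $\ell$ are conserved, the derivative of $f$ along the geodesic flow is
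$$\Phi(E,\ell)\,\chi'(r-s_1)\,v^r=0.$$
Thus $(g,f)$ solves the Einstein–Vlasov system.

### Step 4. The shell

By (9) and continuity, $f$ vanishes unless $R_{\min}<r<R_{\max}$. So $A=1$ for $r\le R_{\min}$, and $A$ equals a constant $A_\infty$ for $r\ge R_{\max}$. The first equation in (4) reads $(re^{-2\lambda})'=1-8\pi r^2\rho$. Therefore
$$\frac{e^{2\mu}}{A}=e^{-2\lambda}=1-\frac{2m(r)}r,\qquad m(r)=M+4\pi\int_{2M}^r s^2\rho\,ds.$$
This proves (b), with $M'=m(R_{\max})$. It also shows that $M'>M$ if $f\not\equiv0$, and that $g$ is Schwarzschild of mass $M$ if $f\equiv0$.

Suppose that $f\equiv0$ but $\Phi(E,\ell)>0$ for some $(E,\ell)$. Since $g$ is then Schwarzschild, the point $r=s_1(E,\ell)$, $w=(0,\sqrt\ell/r,0)$ has parameters $(E,\ell)$. At this point $f=\Phi(E,\ell)>0$, a contradiction. This proves (c).

### Step 5. The turning points

Put $u=y-(r-2M)\ge0$, with $u(2M)=0$, and let
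$$P_\tau=P+\tau(r^2+\ell)u,\qquad 0\le\tau\le1.$$
Then $P_1=r^3(V_\ell-E^2)$. Since $P_\tau\ge P$ and $P_\tau(2M)<0$, all zeros of $P_\tau$ in $[2M,\infty)$ lie in $(2M,s_0]\cup[s_1,s_2]$.

The roots of $P$ are simple, so $|P|+|P'|$ has a positive minimum $\gamma$ on the compact set $[2M,c]\times K$. By (8), $0\le u'\le e^{40\pi c^2N}-1$. So if $N$ is small enough, depending only on $M$ and $K$, then
$$|P_\tau-P|+|P_\tau'-P'|<\gamma\quad\text{on }[2M,c]\times K,\text{ for all }\tau.$$
Every zero of every $P_\tau$ is then simple.

Fix $(E,\ell)\in K$ and $a\in(s_0,s_1)$. No $P_\tau$ vanishes at $2M$, $a$ or $c$. Under a small change of $\tau$, each simple zero persists as exactly one zero, and by compactness no others appear. The numbers of zeros in $(2M,a)$ and in $(a,c)$ are therefore independent of $\tau$. They equal $1$ and $2$, as for $\tau=0$. This gives the roots $r_i$ and their ordering.

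Finally, by (2), a point of the mass shell with $(E,\ell)\in K$ has $P_1(r)\le0$. So either $r\le r_0$ or $r_1\le r\le r_2$. The factors $\chi(r-s_1)$ and $\chi(r-r_1)$ both equal $0$ in the first case and $1$ in the second. This proves (d). ∎

## 4. Jabiri's theorem

It remains to match Theorem 1 with the formulation in [J].

One point of interpretation is forced. By (6), $A$ is nondecreasing in every solution, and strictly increasing where there is matter. The standard form of the Schwarzschild metric has $A=1$. So no nonvacuum solution has that form on both sides of the shell in the same time coordinate. On one side, "Schwarzschild" must allow a constant rescaling of $t$. The construction in [J] normalises $t$ on the inside, while its boundary condition $\mu(\infty)=0$ normalises $t$ on the outside. We prove both versions, each with the prescribed profile.

For $\sqrt{8/9}<E<1$, put $\alpha=\frac98E^2-1\in(0,\frac18)$ and
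$$x_\pm=1-4\alpha-8\alpha^2\pm8\alpha\sqrt{\alpha^2+\alpha},\qquad \ell_{lb}(E)=\frac{12M^2}{x_+},\qquad \ell_{ub}(E)=\frac{12M^2}{x_-}.$$

**Corollary 2** ([J, Theorems 1 and 2]). *Let $B=[E_1,E_2]\times[\ell_1,\ell_2]$, where*
$$\sqrt{8/9}<E_1<E_2<1,\qquad \ell_{lb}(E_2)<\ell_1<\ell_2<\ell_{ub}(E_1).$$
*Let $\Phi(E,\ell;\delta)\ge0$, $\delta\ge0$, be continuous. Suppose that each $\Phi(\cdot\,;\delta)$ is $C^k$, with $2\le k\le\infty$, and supported in $B$, and that $\Phi(\cdot\,;\delta)\equiv0$ exactly when $\delta=0$.*

*Then there are $\delta_0,\eta>0$, radii $4M<R_{\min}<R_{\max}$, and static, spherically symmetric, asymptotically flat solutions $(\lambda^\delta,\mu^\delta,f^\delta)\in C^{k+1}\times C^{k+1}\times C^k$ of the Einstein–Vlasov system, for $0\le\delta<\delta_0$, with these properties.*

1. *For $\delta=0$ the solution is Schwarzschild of mass $M$. As $\delta\to0$, $\lambda^\delta-\lambda^0$ and $\mu^\delta-\mu^0$ tend to zero uniformly.*
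2. *For $(E,\ell)\in B$, the equation $e^{2\mu^\delta}(1+\ell/r^2)=E^2$ has exactly three roots $2M<r_0<r_1<r_2$, and $r_0+\eta<r_1$.*
3. *$f^\delta=\Phi(E,\ell;\delta)\,\chi(r-r_1)$, where $E=e^{\mu^\delta}\langle w\rangle$ and $r_1=r_1(\mu^\delta,E,\ell)$.*
4. *$f^\delta$ vanishes outside $R_{\min}<r<R_{\max}$. The metric is Schwarzschild of mass $M$ for $r\le R_{\min}$, and of mass $M^\delta$ for $r\ge R_{\max}$. If $\delta>0$, then $f^\delta\not\equiv0$ and $M^\delta>M$.*

*One may prescribe that $t$ is the standard Schwarzschild time either of the inner region or of the outer region.*

The exponents $\mu^\delta$ and $2\mu^\delta$ are interchanged in items 2 and 3 of [J, Theorem 2]. We follow the definitions in [J, §2].

**Proof.** *The inclusion $B\subset\mathcal A$.* With $b=1-E^2=(1-8\alpha)/9$ and $x=12M^2/\ell$, the discriminant of $P$ is
$$-4\ell\big[b\ell^2-(1+18b-27b^2)M^2\ell+16M^4\big]=\tfrac49\,\ell^3\,(x_+-x)(x-x_-).$$
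We have
$$x_\pm=1-4\big(\sqrt{\alpha^2+\alpha}\mp\alpha\big)^2,\qquad \sqrt{\alpha^2+\alpha}-\alpha=\big(1+\sqrt{1+1/\alpha}\big)^{-1}.$$
So $x_+$ and $x_-$ decrease in $\alpha$, to the values $\frac34$ and $0$ at $\alpha=\frac18$. Hence $\ell_{lb}$ and $\ell_{ub}$ are positive and increasing in $E$. On $B$ we therefore have $\ell_{lb}(E)<\ell<\ell_{ub}(E)$, and the discriminant is positive.

*Inner normalisation.* By continuity and compactness, $\|\Phi(\cdot\,;\delta)\|_\infty\to0$ as $\delta\to0$. Apply Theorem 1 with $K=B$. Only the uniform convergence remains to be checked. Put $\Lambda=C\|\Phi(\cdot\,;\delta)\|_\infty$. By (1), both $A$ and $y/(r-2M)$ lie in $[1,e^\Lambda]$. Hence $|\mu^\delta-\mu^0|$ and $|\lambda^\delta-\lambda^0|$ are at most $\Lambda/2$.

*Outer normalisation.* Choose $\kappa_0>1$ such that
$$K=\{(\kappa E,\ell):(E,\ell)\in B,\ 1\le\kappa\le\kappa_0\}\subset\mathcal A.$$
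Apply Theorem 1 with this $K$ to the profiles $\Phi(E/\kappa,\ell;\delta)$, for $1\le\kappa\le\kappa_0$. By continuous dependence on parameters in (6), $A_\infty=A(c)$ is a continuous function of $\kappa$. For small $\delta$, (1) shows that it takes values in $[1,\kappa_0^2]$. By the intermediate value theorem, $A_\infty=\kappa^2$ for some $\kappa$.

For this $\kappa$, use $\kappa t$ as the time coordinate. This divides both $e^\mu$ and $E$ by $\kappa$. The turning points of each orbit are unchanged, the profile becomes $\Phi(E,\ell;\delta)$, and $e^{2\mu}=1-2M^\delta/r$ outside the shell. By (1), $\kappa=1$ for $\delta=0$ and $\kappa\to1$ as $\delta\to0$. So items 1–4 hold. ∎

**Remark 1 (the hypothesis on $\delta$).** The regularity of $\Phi$ in $\delta$ assumed in [J] could also be read pointwise in $(E,\ell)$, together with the uniform bound $(\Phi_2)$ of [J, §4.1]. The corollary holds under this reading too.

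Smallness entered only through (8), so it suffices to show that $N\to0$. Split the integral for $\rho$ at $|w_1|=h$. The part of the unit ball with $|w_1|\le h$ has volume at most $2\pi h$. On the rest, use the variables $(E,\ell)$, in which $dw$ becomes $2\pi E\,(ry|w_1|)^{-1}dE\,d\ell$, with $ry\ge8M^2$. This gives, for every $h>0$,
$$N\le C_M\big(h\|\Phi\|_\infty+h^{-1}\|\Phi\|_{L^1}\big).$$
By dominated convergence, $\|\Phi(\cdot\,;\delta)\|_{L^1}\to0$. Hence $N\to0$, uniformly in $\kappa\in[1,\kappa_0]$.

**Remark 2 (dependence on $\delta$).** If $\Phi$ is jointly $C^1$, then so is the right side of (6). The inner-normalised family is then $C^1$ in $\delta$, by differentiable dependence on parameters.

For the outer normalisation, $\partial_\kappa A_\infty$ is then continuous in $(\kappa,\delta)$ and vanishes at $\delta=0$. So for small $\delta$ the function $A_\infty-\kappa^2$ is strictly decreasing in $\kappa$. Its zero is unique and depends continuously on $\delta$.
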